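\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbf R}}
\newcommand{\spt}{\mathop{\rm spt}}
\newcommand{\uy}{{\underline y}}
\newcommand{\oy}{{\bar y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Nested transportation to the line, one threshold at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiappori, McCann and Pass showed that a nested transportation problem from
$\R^m$ to the line has a unique solution, given by a map whose level sets can be
found separately. We give a short proof of their theorem which uses neither
Kantorovich potentials nor cyclical monotonicity.

More precisely, we write the surplus lost by a competing coupling as an integral
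over thresholds $t$ in the target. The integrand is non-negative, and it vanishes
only if the competitor sends the same mass below $t$ as the nested map does. This
gives optimality and uniqueness together. The remaining assertions follow from
the monotonicity and semicontinuity of quantiles. We also show by example that the
last clause of the original statement, that the continuous optimal map never
reaches an endpoint of the target, needs additional hypotheses, and we supply them.
\end{abstract}

\section{Introduction}

Given probability measures $\mu$ on $X\subset\R^m$ and $\nu$ on $Y\subset\R$, the
Monge--Kantorovich problem asks for a coupling of $\mu$ and $\nu$ which maximizes
the average of a surplus $s(x,y)$. When $m=1$ and $\partial^2s/\partial x\partial y>0$,
the answer is the monotone coupling, as Lorentz found \cite{Lorentz}. When $m>1$
the source has no preferred order, but each $y$ ranks its points by the marginal
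surplus $s_y(\cdot,y)$. One can therefore try to fill $(-\infty,y]$ with the
points which $y$ ranks lowest. Splitting the mass in this way goes back to Pass
\cite{Pass}. Chiappori, McCann and Pass call the problem \emph{nested} if the
resulting subsets of $X$ increase suitably with $y$. Their main theorem
\cite[Theorem 4]{CMP} says that the recipe then produces the unique optimizer,
and that the optimal map is continuous if $\nu$ has connected support.

The proof in \cite{CMP} builds the map from a foliation with two kinds of gaps,
constructs a dual potential, and shows that the graph of the map lies in its
generalized subdifferential, with a separate argument at the jumps of its
derivative. Optimality comes from cyclical monotonicity or duality. Uniqueness
comes from the first-order condition for the dual solution. We know of no other
proof in the same generality. Nenna and Pass \cite{NP} quote the theorem in their
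work on variational problems. McCann and Pass \cite{MP} treat higher dimensional
targets, again by duality, for densities and twisted $C^2$ surpluses. A
semi-discrete counterpart is stated in \cite[\S2.2]{AOP}.

Our purpose is to replace this argument by a direct comparison. Up to a function
of $x$ alone, $s(x,y)$ is minus the integral of $s_y(x,t)$ over the thresholds
$t\ge y$. For each $t$, a coupling should therefore make the integral of
$s_y(\cdot,t)$ over the mass sent below $t$ as small as possible. The amount of
that mass is prescribed, so the best choice is a sublevel set of $s_y(\cdot,t)$.
Nestedness allows one map to make the best choice for every $t$ at once. To make
this rigorous we need only the fundamental theorem of calculus and Fubini's
theorem. Defining the map by its sublevel sets also removes the need to discuss
gaps.

The ingredients are classical. The comparison at a single threshold is the
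Neyman--Pearson lemma \cite{NeymanPearson}, or bathtub principle
\cite[Theorem 1.14]{LiebLoss}. Integration over thresholds is a standard route to
the case $m=1$; see Cambanis, Simons and Stout \cite{CSS} and Tchen \cite{Tchen}.
Stacking the solutions of a family of set problems into one function is also
familiar from total variation minimization \cite{Chambolle}. The sign condition we
exploit is the one used in \cite{CMP} to locate the maximum of surplus minus
potential. What we contribute is the resulting proof.

We obtain parts (a)--(c) of \cite[Theorem 4]{CMP} under their original
hypotheses. Part (d) asserts that the continuous optimal map takes all its values
in the open interval $Y$ when $Y\subset\spt\nu$. This holds almost everywhere, but
it is false as an everywhere statement, and we prove a corrected version. We do
not address the higher regularity theory in the later sections of \cite{CMP}.

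The paper is arranged as follows. Section~\ref{S:setting} fixes notation and
records what we need from non-degeneracy. Section~\ref{S:comparison} contains the
comparison of couplings. In Section~\ref{S:nested} we state and prove the theorem,
and Section~\ref{S:examples} gives two counterexamples to the original part (d).

\section{Setting and background results}\label{S:setting}

Let $X\subset\R^m$ and $Y\subset\R$ be connected open sets carrying Borel
probability measures $\mu$ and $\nu$. Write $\Gamma(\mu,\nu)$ for the set of
probability measures on $X\times Y$ with these marginals, and $T_\#\mu$ for the
image of $\mu$ under a map $T$. The problem is
\begin{equation}\label{MK}
\max_{\gamma\in\Gamma(\mu,\nu)}\int_{X\times Y}s(x,y)\,d\gamma(x,y).
\end{equation}
As in \cite{CMP}, we take $s\in C^{1,1}(X\times Y)$, meaning that $s$ is bounded
and its first derivatives are bounded and Lipschitz. Let $L$ bound both the size
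and the Lipschitz constant of $s_y=\partial s/\partial y$, which we extend
continuously to $X\times\overline Y$. For $k\in[-\infty,\infty]$ put
\[
X_\le(y,k):=\{x\in X\mid s_y(x,y)\le k\},
\]
and define $X_<(y,k)$ and $X(y,k)$ likewise, with $<$ and $=$ in place of $\le$.

For $s\in C^2$, non-degeneracy means $D_xs_y\ne0$. In general, set
$\phi=s_y(\cdot,y)$, and let $\partial\phi(\bar x)$ be the convex hull of all limits
of $D\phi(x_i)$ along sequences $x_i\to\bar x$ of points of differentiability.
Following \cite[Definition 1]{CMP}, we call $s$ \emph{non-degenerate} at
$(\bar x,y)$ if some unit vector $e$ satisfies $e\cdot p\ne0$ for every
$p\in\partial\phi(\bar x)$. We use this only through the following form of the
implicit function theorem; compare \cite[Proposition 2]{CMP}.

\begin{lemma}[Level sets are thin]\label{L:thin}
Let $y\in\overline Y$ and suppose $s$ is non-degenerate on $X\times\{y\}$. Then
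$\phi=s_y(\cdot,y)$ has no local extremum in $X$, and each of its level sets is
covered by countably many Lipschitz hypersurfaces.
\end{lemma}

\begin{proof}
Fix $\bar x\in X$. The set $\partial\phi(\bar x)$ is compact and convex. After
changing the sign of $e$ if necessary, we thus have $e\cdot D\phi\ge c>0$ a.e.\ on
some ball $U\subset X$ centred at $\bar x$. Integration along almost every line
parallel to $e$, and then continuity, give $\phi(x+te)-\phi(x)\ge ct$ whenever
$t\ge0$ and $x,x+te\in U$. In particular $\bar x$ is not a local extremum.

Let $U'$ be the concentric ball with one third of the radius. If $x$ and
$x'=x+te+z$ lie in $U'$, with $t\ge0$, $z\perp e$ and $\phi(x)=\phi(x')$, then
\[
ct\le\phi(x+te)-\phi(x')\le L|z|.
\]
So each level set meets $U'$ in the graph of a Lipschitz function on a subset of
$e^\perp$, and this function has a Lipschitz extension to $e^\perp$. Countably many
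balls $U'$ cover $X$.
\end{proof}

\section{Comparing couplings at each threshold}\label{S:comparison}

The next proposition is the only step in which couplings are compared. It does not
require non-degeneracy, or any regularity of the measures.

\begin{proposition}[Sublevel criterion for unique optimality]\label{P:criterion}
Let $J\subset Y$ be an open interval with $\nu[J]=1$, and let
$T:X\to[-\infty,\infty]$ be a Borel map with $T_\#\mu=\nu$. Suppose that for each
$t\in J$ there is a real number $k(t)$ such that
\[
\{T\le t\}=X_\le(t,k(t)).
\]
Then $(id\times T)_\#\mu$ is the unique maximizer of \eqref{MK}.
\end{proposition}

\begin{proof}
Fix $\gamma\in\Gamma(\mu,\nu)$, and for $t\in J$ set
\[
\chi_t(x,y):=1_{\{y\le t\}}-1_{\{T(x)\le t\}}.
\]
Under $\gamma$ both $y$ and $T(x)$ have law $\nu$, so $\int\chi_t\,d\gamma=0$. Hence
\begin{equation}\label{Delta}
\Delta(t):=\int s_y(x,t)\,\chi_t\,d\gamma=\int\big(s_y(x,t)-k(t)\big)\,\chi_t\,d\gamma .
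\end{equation}
Where $\chi_t=1$ we have $T(x)>t$, so $s_y(x,t)>k(t)$. Where $\chi_t=-1$ we have
$T(x)\le t$, so $s_y(x,t)\le k(t)$. Thus $\Delta(t)\ge0$. Equality forces
$\gamma[\chi_t=1]=0$, and then $\chi_t=0$ holds $\gamma$-a.e., because $\chi_t$ has
mean zero.

Let $\pi$ be the nearest point projection onto a compact interval $[a,b]\subset J$.
The fundamental theorem of calculus gives
\[
s(x,\pi(T(x)))-s(x,\pi(y))=\int_a^b s_y(x,t)\,\chi_t(x,y)\,dt .
\]
Integrate against $\gamma$, apply Fubini's theorem, and let $[a,b]$ increase to $J$.
Bounded convergence on the left and monotone convergence on the right yield
\begin{equation}\label{deficit}
\int s(x,T(x))\,d\mu-\int s\,d\gamma=\int_J\Delta(t)\,dt\ \ge0 .
\end{equation}
So $(id\times T)_\#\mu$ is optimal. If $\gamma$ is optimal too, then $\Delta$
vanishes a.e., and in particular on a countable dense set $Q\subset J$. For
$\gamma$-a.e.\ $(x,y)$, no $t\in Q$ then separates the points $y,T(x)\in J$, so
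$y=T(x)$. Since the first marginal of $\gamma$ is $\mu$, this means
$\gamma=(id\times T)_\#\mu$.
\end{proof}

\section{Nested matchings}\label{S:nested}

From now on $\nu$ has no atoms, so that $G(y):=\nu[(-\infty,y]]$ is continuous.
Let $\uy$ and $\oy$ be the infimum and supremum of $\spt\nu$. Then
\[
J:=(\uy,\oy)=\{0<G<1\}
\]
is contained in $Y$ and has full $\nu$-measure. For $y\in Y$, consider the levels
which split $\mu$ in the same proportion as $y$ splits $\nu$:
\[
K(y):=\{k\in\R\mid\mu[X_\le(y,k)]=G(y)\}.
\]
Put $k^-(y):=\inf K(y)$ and $k^+(y):=\sup K(y)$. We allow $k^\pm$, $\uy$ and $\oy$ to
be infinite, and understand continuity in $[-\infty,\infty]$. Abbreviate
\[
A_y:=X_\le(y,k^+(y)),\qquad B_y:=X_<(y,k^-(y)).
\]
The model $(s,\mu,\nu)$ is \emph{nested} in the sense of \cite{CMP} if
\begin{itemize}
\item[(N1)] the sets $A_y$ and $X_\le(y,k^-(y))$ are non-decreasing in $y\in Y$, and
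\item[(N2)] $A_y\subset B_{y'}$ whenever $y,y'\in Y$ and $G(y)<G(y')$.
\end{itemize}

\begin{theorem}[Nested matchings are uniquely optimal]\label{T:main}
Suppose that $\nu$ has no atoms, that $\mu$ gives no mass to Lipschitz
hypersurfaces, and that $s\in C^{1,1}(X\times Y)$ is non-degenerate on $X\times Y$.

{\rm(a)} Each $K(y)$ is a non-empty closed interval. The function $k^+$ is upper
semicontinuous on $Y$, and $k^-$ is lower semicontinuous.

{\rm(b)} Suppose also that the model is nested. Then $k^+$ is right continuous,
$k^-$ is left continuous, and $k^+=k^-$ at all but countably many points of
$Y\cap\spt\nu$. For $\mu$-a.e.\ $x$ there is exactly one $y=:F(x)$ in $Y$ with
$x\in X(y,k^+(y))$, and $(id\times F)_\#\mu$ is the unique maximizer of \eqref{MK}.

{\rm(c)} Suppose also that $\spt\nu$ is connected. Then the formula
\begin{equation}\label{Fbar}
\bar F(x)=\begin{cases}
\uy&\text{if }x\in\bigcap_{t\in J}A_t,\\
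y&\text{if }x\in A_y\setminus B_y\text{ and }y\in J,\\
\oy&\text{if }x\notin\bigcup_{t\in J}B_t
\end{cases}
\end{equation}
defines a continuous function on $X$, equal to $F$ $\mu$-a.e.

{\rm(d)} Suppose also that $Y\subset\spt\nu$. Then $\bar F$ takes its values in $Y$
on an open set of full $\mu$-measure. This set is all of $X$ provided $Y$ is bounded,
$X\subset\spt\mu$, and $s$ is non-degenerate on $X\times\overline Y$.
\end{theorem}

This is \cite[Theorem 4]{CMP}, except that the proviso in (d) is absent there. Our
plan is to define a map $T$ whose sublevel sets are the $A_t$, apply
Proposition~\ref{P:criterion} to it, and recognize it as both $F$ and $\bar F$.

\begin{proof}
(a) Let $h(y,k):=\mu[X_\le(y,k)]-G(y)$. Each $X(y,k)$ is $\mu$-negligible by
Lemma~\ref{L:thin}, so $h$ is continuous on $Y\times\R$ by dominated convergence.
It is non-decreasing in $k$, equals $-G(y)\le0$ for $k<-L$, and equals $1-G(y)\ge0$
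for $k>L$. Thus $K(y)$, the zero set of $h(y,\cdot)$, is a non-empty closed
interval. It is bounded if $y\in J$. For real $k$,
\begin{equation}\label{signs}
k^+(y)<k\iff h(y,k)>0,\qquad k^-(y)>k\iff h(y,k)<0 .
\end{equation}
These are open conditions on $y$, which proves the semicontinuity.

\medskip
(b) \emph{The splitting levels.} For $y<y'$, the Lipschitz bound on $s_y$ gives
$X_\le(y',k-Ly')\subset X_\le(y,k-Ly)$, that is,
\begin{equation}\label{shear}
h(y',k-Ly')\le h(y,k-Ly)-\big(G(y')-G(y)\big).
\end{equation}
By \eqref{signs} and \eqref{shear}, both functions $k^\pm(y)+Ly$ are non-decreasing.
Together with (a), this makes $k^+$ right continuous and $k^-$ left continuous.

Inequality \eqref{shear} also shows that $K(y)+Ly$ and $K(y')+Ly'$ are disjoint when
$G(y)\ne G(y')$. Remove from $Y$ the countably many maximal non-trivial intervals
on which $G$ is constant; each meets $\spt\nu$ at most in its endpoints. On what
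remains, the intervals $K(y)+Ly$ are pairwise disjoint, so all but countably many
are single points. Remove the exceptional $y$ as well, and call the resulting set
$Y_0\subset J$. Then $k^+=k^-$ on $Y_0$, and $Y_0$ contains all but countably many
points of $Y\cap\spt\nu$. In particular $\nu[Y_0]=1$.

\smallskip
\emph{The optimizer.} Define
\[
T(x):=\inf\{t\in J\mid x\in A_t\},\qquad\text{with }\inf\emptyset:=\oy .
\]
By (N1), the set $\{t\in J\mid x\in A_t\}$ contains every point of $J$ to the right
of any of its elements. By (a) it is closed in $J$, and its subset
$\{t\in J\mid x\in B_t\}$ is open. Therefore
\begin{equation}\label{sublevels}
\{T\le t\}=A_t\quad\text{and}\quad\{T<t\}\supset B_t\qquad\text{for all }t\in J.
\end{equation}
Thus $T$ is Borel, and $T_\#\mu=\nu$ because $\mu[A_t]=G(t)$.
Proposition~\ref{P:criterion}, with $k=k^+$, shows that $(id\times T)_\#\mu$ is the
unique maximizer of \eqref{MK}.

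\smallskip
\emph{Identification with $F$.} For $\mu$-a.e.\ $x$ the point $y:=T(x)$ lies in
$Y_0$, and then \eqref{sublevels} gives $x\in A_y\setminus B_y=X(y,k^+(y))$. Any
other $y'\in Y$ has $G(y')\ne G(y)$. By (N2), $A_y\setminus B_y$ is then disjoint from
$A_{y'}\setminus B_{y'}$, which contains $X(y',k^+(y'))$. So $F(x)$ is well defined
and equals $T(x)$.

\medskip
(c) Now $G$ is strictly increasing on $J$. For $t\in J$, (N2) gives
\[
\{T<t\}=\bigcup_{t'\in J,\ t'<t}A_{t'}\subset B_t ,
\]
so the inclusion in \eqref{sublevels} is an equality. The sets $\{T<t\}=B_t$ and
$\{T>t\}=X\setminus A_t$ are open, so $T$ is continuous. The same two identities
show that the three cases of \eqref{Fbar} describe exactly the level sets of $T$.
Hence $\bar F=T$.

\medskip
(d) Here $J=Y$, so $T^{-1}(Y)$ is open and has full measure. Assume the additional
hypotheses and suppose $T(x)=\uy$. Lemma~\ref{L:thin} provides $x'\in X$ with
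$s_y(x',\uy)<s_y(x,\uy)$. By continuity there is a ball $U\subset X$ about $x'$ on
which $s_y(\cdot,t)<s_y(x,t)\le k^+(t)$ for all $t\in J$ near $\uy$. Then
$0<\mu[U]\le\mu[A_t]=G(t)$, which is impossible as $t\downarrow\uy$. If instead
$T(x)=\oy$, the reversed inequalities give a ball $U$ disjoint from $A_t$ for all
$t\in J$ near $\oy$. Then $0<\mu[U]\le1-G(t)$, again a contradiction.
\end{proof}

\begin{remark}[Where nestedness is used]
The assertions about $k^\pm$ hold without nestedness. That $(id\times T)_\#\mu$ is
the unique maximizer needs only the monotonicity of $A_y$. Condition {\rm(N2)}
serves to identify $T$ with $F$ and to make it continuous. The connectedness of
$X$ and the monotonicity of $X_\le(y,k^-(y))$ are never used.
\end{remark}

\section{Examples}\label{S:examples}

Both examples below satisfy all the hypotheses of \cite[Theorem 4(d)]{CMP}, yet
$\bar F$ reaches an endpoint of $Y$. They show that neither the support condition
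nor the non-degeneracy at the endpoints can be dropped from
Theorem~\ref{T:main}(d).

\begin{example}[A source without full support]
Take $X=(-1,2)$, $Y=(0,1)$ and $s(x,y)=xy$, and let both $\mu$ and $\nu$ be Lebesgue
measure on $(0,1)$. Then $k^\pm(y)=y$, the model is nested, and
$\bar F(x)=\max\{0,\min\{x,1\}\}$ takes the values $0$ and $1$.
\end{example}

\begin{example}[Degeneracy at an endpoint of the target]
Let $\mu$ be uniform on $X=(-1,1)^2$, let $Y=(0,1)$, and set
\[
s(x,y)=\tfrac12x_1y^2+x_2^2\,y,\qquad R(x)=\frac{x_2^2}{2-x_1},\qquad\nu=R_\#\mu .
\]
The function $R$ is continuous, has range $[0,1)$, and has negligible level sets.
So $\nu$ is an atomless probability measure on $Y$ with support $[0,1]$. The surplus
is non-degenerate on $X\times Y$, since $D_xs_y=(y,2x_2)$. From
\[
s_y(x,t)-2t=(2-x_1)\,(R(x)-t)
\]
we get $X_\le(t,2t)=\{R\le t\}$, so $2t\in K(t)$ for each $t\in Y$. The function
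$s_y(\cdot,t)$ attains the value $2t$ and has no local extremum, and $\mu$ charges
every open subset of $X$. Hence $K(t)=\{2t\}$. Thus $A_t=\{R\le t\}$ and
$B_t=\{R<t\}$, the model is nested, and $\bar F=R$. This map sends the segment
$X\cap\{x_2=0\}$ to $0\notin Y$. Since $\mu$ has full support, $F$ has no other
continuous representative.
\end{example}

\end{document}
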